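\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\unit}{\mathrm i}
\newcommand{\F}{{}_2F_1}
\newcommand{\Lop}{\mathsf L}
\newcommand{\Mop}{\mathsf M}
\newcommand{\ldec}[1]{\lambda^{\mathrm{dec}}_{#1}}
\newcommand{\llev}[1]{\lambda^{\mathrm{lev}}_{#1}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Imag}{Im}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[The Sharp Rectangularity Threshold]{The Sharp Rectangularity Threshold for Fractional Moments of the Laguerre Orthogonal Ensemble}
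\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how the normalized moment of order $s\in(0,1)$ of the Laguerre
orthogonal ensemble moves with the dimension $N$, for every real shape
$\lambda\ge0$.  The moment decreases at every step if and only if
$\lambda\ge\lambda_*(s)=1-\sqrt\pi\,\Gamma(s+1)/(2\Gamma(s+1/2))$, and it is
then completely monotone in $N$.  For the average singular value, $s=1/2$,
this replaces Hutn\'ik's condition $\lambda\ge1$ by the optimal condition
$\lambda\ge1-\pi/4$.  Below the threshold the sequence turns at most once,
from decreasing to increasing, and at square shape it increases from the
start.  The finite-dimensional crossing points increase strictly to
$\lambda_*(s)$ and are ordered in every dimension.  We write the moment as a
Laplace integral in $N$ with an explicit Bessel kernel, and deduce the results
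from the unimodality of that kernel.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The ensemble and the problem}
The Laguerre orthogonal ensemble of size $N$ and real shape $\lambda\ge0$ is
the law on $\{0<x_1<\cdots<x_N\}$ whose density is a constant multiple of
\begin{equation}\label{eq:jpd}
 \prod_{i=1}^N x_i^{(\lambda-1)/2}\e^{-x_i/2}\prod_{i<j}(x_j-x_i).
\end{equation}
For $0<s<1$ we consider the normalized moment and its decrement,
\[
 \alpha_{s,\lambda}(N):=N^{-1-s}\,\E\sum_{j=1}^Nx_j^s,
 \qquad
 \Delta_{N,s}(\lambda):=\alpha_{s,\lambda}(N)-\alpha_{s,\lambda}(N+1).
\]
If $\lambda$ is an integer, the $x_j$ are the squared singular values of an
$N\times(N+\lambda)$ standard real Gaussian matrix $X$.  Our range of $s$ then
covers the Schatten exponents $2s\in(0,2)$, and $\alpha_{1/2,\lambda}(N)$ is
the expected average singular value of $X/\sqrt N$.  As $N\to\infty$,
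$\alpha_{s,\lambda}(N)$ converges to the Marchenko--Pastur moment
\[
 m_s:=\frac{4^s\,\Gamma(s+1/2)}{\sqrt\pi\,\Gamma(s+2)}.
\]

Bandeira, Kennedy and Singer~\cite{BKS} conjectured that $\alpha_{1/2,0}(N)$
increases with $N$.  Hutn\'ik~\cite[Theorems~1.1 and~1.2]{HutnikII} proved
this, and proved that $\alpha_{1/2,\lambda}(N)$ decreases when $\lambda\ge1$.
For $0<\lambda<1$ he found the direction for large $N$: it changes at
$\lambda=1-\pi/4$.  Two questions remain.
\textit{Does the asymptotic threshold already govern every finite dimension?
And how often can the sequence turn when the shape lies below it?}
We answer both, for all $0<s<1$.

\subsection{The two regimes}
Put
\begin{equation}\label{eq:threshold}
 \kappa_s:=\frac{\sqrt\pi\,\Gamma(s+1)}{2\,\Gamma(s+1/2)},
 \qquad \lambda_*(s):=1-\kappa_s .
\end{equation}

\begin{theorem}[The decreasing regime]\label{thm:main}
Let $0<s<1$ and $\lambda\ge0$.  The following are equivalent.
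\begin{enumerate}
\item[(a)] $\lambda\ge\lambda_*(s)$.
\item[(b)] $\alpha_{s,\lambda}(N+1)<\alpha_{s,\lambda}(N)$ for every $N\ge1$.
\item[(c)] There is a nonzero positive measure $\nu$ on $(0,\infty)$ such that
\[
 \alpha_{s,\lambda}(N)=m_s+\int\e^{-Nt}\,\nu(\mathrm dt),\qquad N\ge1.
\]
\end{enumerate}
In particular, the half moment decreases in every dimension if and only if
$\lambda\ge1-\pi/4$.
\end{theorem}

Statement (c) makes the sequence completely monotone, so it fixes the signs
of the finite differences of all orders.  The critical shape is included,
although the $1/N$ correction vanishes there.

\begin{theorem}[Below the threshold]\label{thm:below}
Let $0<s<1$ and $0\le\lambda<\lambda_*(s)$, and write
$\alpha=\alpha_{s,\lambda}$.  There is an integer $N_0\ge1$ such that
\[
 \alpha(1)>\cdots>\alpha(N_0)\le\alpha(N_0+1)<\alpha(N_0+2)<\cdots<m_s .
\]
For $\lambda=0$ the whole sequence is strictly increasing.
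\end{theorem}

The last assertion extends the real Bandeira--Kennedy--Singer inequality from
the nuclear norm to every Schatten exponent in $(0,2)$.

\subsection{The crossings}
A change of shape also has a completely monotone effect.

\begin{theorem}[Comparison of two shapes]\label{thm:shape}
Let $0<s<1$ and $0\le\lambda'<\lambda$.  Then
$N\mapsto\alpha_{s,\lambda}(N)-\alpha_{s,\lambda'}(N)$ is the Laplace
transform of a nonzero positive measure on $(0,\infty)$.  In particular,
$\alpha_{s,\lambda}(N)$ and $\Delta_{N,s}(\lambda)$ are strictly increasing
in $\lambda\in[0,\infty)$.
\end{theorem}

\begin{corollary}[Order of the crossings]\label{cor:crossings}
Fix $0<s<1$.  For each $N\ge1$ the equations $\Delta_{N,s}(\lambda)=0$ and
$\alpha_{s,\lambda}(N)=m_s$ have unique solutions $\ldec N$ and $\llev N$ in
$[0,\infty)$.  Both sequences increase strictly to $\lambda_*(s)$, and
\[
 0<\ldec N<\llev N<\lambda_*(s)\qquad\text{for every }N\ge1.
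\]
The sequence $\alpha_{s,\lambda}$ is strictly increasing if and only if
$\lambda<\ldec1$.  If $N\ge2$ and $\ldec{N-1}<\lambda<\ldec N$, it has its
unique minimum in dimension $N$.
\end{corollary}

For $s=1/2$, the two crossings were introduced in
\cite[Corollary~1.5]{HutnikII}.  That paper proves their uniqueness, finds
their asymptotics, and obtains $\ldec N<\llev N<1-\pi/4$ for sufficiently
large $N$.  It also proves $\partial_\lambda\Delta_{N,1/2}>0$ on $[0,1]$.

\subsection{Outline of the proof and earlier work}
We construct an explicit positive function $h$ on $(0,\infty)$ and a smooth
interpolation $\mathcal A$ of $\alpha_{s,\lambda}$ such that
\begin{equation}\label{eq:intro-derivative}
 \mathcal A'(y)=c_s\,y^{-2-s}\int_0^\infty(1-\e^{-yt})\,t^{-1-s}h'(t)\dd t,
 \qquad c_s>0.
\end{equation}
The threshold appears as $h'(0)=(\lambda_*(s)-\lambda)/2$.  The main step is
to show that $h$ is unimodal when $\lambda\le\lambda_*(s)$.  After an
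elementary factor is removed, $h$ solves an inhomogeneous hypergeometric
equation.  For $\lambda<s$ the solution turns out to be a Pick function of
$\e^{-t}$, and for $\lambda>s$ we compare it with an explicit subsolution.
The passage from $h$ to $\mathcal A$ is the classical variation-diminishing
argument for the Laplace transform~\cite{Karlin}.

The closest earlier work is \cite{HutnikII}, where the real half moment is
compared with the complex one through a positive series.  We start from the
same one-point density.  The orthogonality relation \eqref{eq:orth} below is
a weak form of the Abel completion used there, but we need no monotonicity
estimate for the complex ensemble.  The unitary problem has been treated for
all $s>0$ by Hutn\'ik~\cite{HutnikI} and by
Baslingker--Dan~\cite{BaslingkerDan}, using the dimension recurrence of Cunden,
Mezzadri, O'Connell and Simm~\cite{CMOS}.  Our \eqref{eq:recurrence} is an
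orthogonal counterpart of that recurrence.  It links only dimensions of equal
parity, which is why we interpolate in $N$.  Abreu--Patil~\cite{AbreuPatil}
used a hypergeometric generating function in $N$ to obtain sharp bounds for
the square complex half moment.

\subsection{Organization}
The Laplace integral is established in Section~\ref{sec:integral}, and the
unimodality of its kernel in Section~\ref{sec:unimodal}.
Section~\ref{sec:transition} deduces the results stated above.  Two
elementary inequalities are proved in Appendix~\ref{app:checks}.

\section{A Laplace integral in the dimension}\label{sec:integral}

Throughout, $0<s<1$ and $\lambda\ge0$, and we abbreviate
\[
 \omega:=\frac{\lambda+1}2,\qquad q:=1+2s,\qquad \lambda_*:=\lambda_*(s).
\]
The Euler operator in the current variable is denoted by $\theta$, so that
$\theta f(x)=xf'(x)$.  We write
$\langle f\rangle_\sigma:=\int_0^\infty x^{\sigma-1}f(x)\dd x$.  For the
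functions below, integration by parts gives
$\langle\theta f\rangle_\sigma=-\sigma\langle f\rangle_\sigma$.

\subsection{Three identities for the one-point density}
With $L_n=L_n^{(\lambda)}$ the Laguerre polynomial, put
\begin{gather*}
 u_n(x):=\Bigl(\frac{n!}{\Gamma(n+\lambda+1)}\Bigr)^{1/2}x^\omega\e^{-x/2}L_n(x),
 \qquad
 p_n:=\frac{2\,\Gamma(\frac n2+1)\Gamma(\frac{n+\lambda}2+1)}
 {\Gamma(\frac{n+1}2)\Gamma(\frac{n+\lambda+1}2)},\\
 \ell_n:=\sqrt{p_n}\,u_n,\qquad
 \Lambda_n(x):=1-\int_0^x\ell_n(y)\frac{\mathrm dy}y,
\end{gather*}
and $\ell_{-1}:=0$, $\Lambda_{-1}:=1$.  The $u_n$ are orthonormal for
$\mathrm dx/x$.  Since $p_np_{n-1}=n(n+\lambda)$, the Laguerre recurrences
become
\begin{equation}\label{eq:laguerre}
 2\theta\ell_n=p_n(\ell_{n+1}-\ell_{n-1}),\qquad
 (2n+\lambda+1-x)\ell_n=p_n(\ell_{n+1}+\ell_{n-1}).
\end{equation}
Integrating the first one gives
\begin{equation}\label{eq:Lambda-step}
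 2\ell_n=p_n(\Lambda_{n-1}-\Lambda_{n+1}).
\end{equation}

The only input from random matrix theory is the classical formula for the
one-point density of \eqref{eq:jpd}; see \cite{AFNvM,LivanVivo}.  With respect
to $\mathrm dx/x$, and with total mass $N$, this density is
\begin{equation}\label{eq:density}
 D_N=\sum_{k=0}^{N-1}u_k^2+\frac12\,\ell_{N-1}\Lambda_N .
\end{equation}
Reducing $\Lambda_N$ to $\Lambda_0$ or $\Lambda_{-1}$ by
\eqref{eq:Lambda-step} gives the form recorded in
\cite[Proposition~2.2]{HutnikII}.  Let $R_N:=\langle D_N\rangle_s$.  Thus
$R_N=N^{1+s}\alpha_{s,\lambda}(N)$ for $N\ge1$, and $R_0=0$.

\begin{lemma}[Steps of length two]\label{lem:identities}
For $n\ge0$,
\begin{gather}
 R_{n+2}-R_n=2\langle u_n^2\rangle_s-\frac s{p_n}\langle\ell_n\Lambda_n\rangle_s,
 \label{eq:two-step}\\
 \langle\ell_k\Lambda_n\rangle_0=0\qquad(0\le k\le n).\label{eq:orth}
\end{gather}
For $N\ge2$,
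\begin{equation}\label{eq:recurrence}
 (\mathcal TR)_N=2\langle u_{N-1}^2\rangle_{s+1},
\end{equation}
where
\[
 (\mathcal TR)_N:=N(N+\lambda)(R_{N+2}-R_N)
 -(N-1)(N+\lambda-1)(R_N-R_{N-2})-4s^2R_N .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Lambda-step},
$D_{n+2}=\sum_{k\le n}u_k^2+\frac12\ell_{n+1}\Lambda_n$.  Hence
\begin{equation}\label{eq:D-step}
 p_n(D_{n+2}-D_n)=\ell_n^2+\Lambda_n\theta\ell_n
 =2\ell_n^2+\theta(\ell_n\Lambda_n),
\end{equation}
which gives \eqref{eq:two-step}.

For $n\ge k$, the number $\langle\ell_k\Lambda_n\rangle_0$ depends only on the
parity of $n$, by \eqref{eq:Lambda-step} and orthogonality.  It vanishes for
$n=k+1$ because $D_{k+1}$ has mass $k+1$.  For $n=k$ it equals
$(1-\Lambda_k(\infty)^2)/2$.  Now
$\ell_0=2^{1-\omega}x^\omega\e^{-x/2}/\Gamma(\omega)$, so
$\Lambda_0(\infty)=-1$, and \eqref{eq:Lambda-step} gives
$\Lambda_k(\infty)=\pm1$ for all $k$.  This proves \eqref{eq:orth}.

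Finally, let $n=N-1$ and $\Sigma=\ell_{n+1}+\ell_{n-1}$.  From
\eqref{eq:D-step}, \eqref{eq:laguerre} and \eqref{eq:Lambda-step},
\begin{multline*}
 p_np_{n+1}(D_{N+2}-D_N)-p_np_{n-1}(D_N-D_{N-2})\\
 =2\Sigma\,\theta\ell_n+2\Lambda_{n+1}\theta^2\ell_n-2\ell_n\theta\ell_{n-1}.
\end{multline*}
The sum $\theta\sum_{k\le n}u_k^2$ telescopes to $\ell_n\ell_{n+1}$, so
$4\theta^2D_N=2\ell_n\theta\ell_{n+1}+2\Lambda_{n+1}\theta^2\ell_n$.  The
difference of these two expressions is
$2\Sigma\,\theta\ell_n-2\ell_n\theta\Sigma$, which equals $2xu_n^2$ by the
second relation in \eqref{eq:laguerre}.  Applying $\langle\cdot\rangle_s$
proves \eqref{eq:recurrence}.
\end{proof}

\subsection{The kernel and its differential equation}
The following variables are tied together for the rest of the paper:
\[
 \tau=\tanh\frac t2,\qquad w=1-\tau^2,\qquad z=\e^{-t}=\frac{1-\tau}{1+\tau}.
\]
Let $I_\lambda$ be the modified Bessel function, and put
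\[
 \psi(x):=\e^{-x}-s\int_0^\infty\e^{-sv-x\cosh v}\dd v,
 \qquad C_s:=\frac{2^s\,\Gamma(s+1/2)}{\sqrt\pi}.
\]
Note that $0<\psi(x)<\e^{-x}$ for $x>0$.  For $0<\tau<1$ define the positive
functions
\begin{align}
 \Phi(\tau)&:=\frac{\tau^qz^{-\lambda/2}}{C_s}
 \int_0^\infty x^sI_\lambda(x\sqrt w)\,\psi(x)\dd x,\label{eq:Phi}\\
 P(\tau)&:=\frac{\tau^{q+2}z^{-\lambda/2}}{qC_s}
 \int_0^\infty x^{s+1}I_\lambda(x\sqrt w)\,\e^{-x}\dd x.\notag
\end{align}
The kernel in \eqref{eq:intro-derivative} is
\begin{equation}\label{eq:h}
 h(t):=\Bigl(\frac t{2\tau}\Bigr)^{2+s}w^{3/2}\,\e^{(1/2-\lambda)t}\,\Phi(\tau).
\end{equation}

The integral defining $P$ is classical \cite[\S\S13.2--13.21]{Watson}.  We use
three equivalent forms, in which $\doteq$ means equality up to a positive
constant factor:
\begin{align}
 P&\doteq\tau^{s+1}\,\F\Bigl(-s-1,s+2;1+\lambda;\frac{\tau-1}{2\tau}\Bigr)
 \label{eq:P1}\\
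 &\doteq(1+\tau)^{s+1}\,\F(-s-1,\lambda-s-1;1+\lambda;z)\label{eq:P2}\\
 &\doteq(1+\tau)^\lambda\,
 \F\Bigl(\frac{\lambda-s}2,\frac{\lambda-s-1}2;1+\lambda;w\Bigr).\label{eq:P3}
\end{align}
With $\theta=\tau\partial_\tau$, introduce the operators
\begin{align*}
 \Lop&:=(\theta-1)(\theta-q)-\lambda\tau(2\theta-q)-\tau^2\theta(\theta-2s),\\
 \Mop&:=\theta(\theta-q-2)-2\lambda\tau(\theta-s-1)-\tau^2(\theta-s-1)(\theta-s).
\end{align*}
Both have leading term $\tau^2w\,\partial_\tau^2$ and regular singular points
$0,\pm1,\infty$.

\begin{lemma}[Equation and boundary behavior]\label{lem:ode}
The functions $\Phi$ and $P$ extend holomorphically to
$\mathbb C\setminus(-\infty,0]$, and
\begin{equation}\label{eq:ode}
 \Lop\Phi=qP,\qquad \Mop P=0.
\end{equation}
Put $\delta:=\kappa_s-\lambda$ and fix $\eta$ with $s<\eta<\min\{2s,1\}$.  As
$\tau\downarrow0$,
\begin{equation}\label{eq:at-zero}
 P=1+\lambda\tau+O(\tau^2),\qquad \Phi\to1,\qquad \Phi'=-\delta+O(\tau^\eta).
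\end{equation}
If $s\ne1/2$, then $\Phi=\Phi_0+\tau^q\Phi_1$ near $0$, where $\Phi_0,\Phi_1$
are convergent real power series.  Finally,
\begin{equation}\label{eq:at-infinity}
 \Phi(\tau)=o(\tau^{2s})\qquad(\tau\to+\infty).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The equations.}
Since $w=z(1+\tau)^2$, we can write
\begin{equation}\label{eq:g}
 C_s\Phi=\tau^q(1+\tau)^\lambda g(w),\qquad
 qC_sP=\tau^{q+2}(1+\tau)^\lambda f(w).
\end{equation}
Here $g=\sum g_jw^j$ and $f=\sum f_jw^j$ converge for $|w|<1$, and with
$\sigma_j=2j+\lambda+s+1$,
\[
 g_j=\frac{\langle\psi\rangle_{\sigma_j}}{2^{2j+\lambda}j!\,\Gamma(j+\lambda+1)}>0,
 \qquad
 f_j=\frac{\Gamma(\sigma_j+1)}{2^{2j+\lambda}j!\,\Gamma(j+\lambda+1)}.
\]
The identity $(\theta^2-x^2)\e^{-x\cosh v}=\partial_v^2\e^{-x\cosh v}$ and two
integrations by parts give $(\theta^2-x^2-s^2)\psi=-x\e^{-x}$.  Applying
$\langle\cdot\rangle_{\sigma_j}$, we obtain
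\[
 4(j+1)(j+2\omega)g_{j+1}-4(j+\omega)(j+\omega+s)g_j=f_j .
\]
Thus $4\mathsf Hg=f$, where
\[
 \mathsf H=w(1-w)\partial_w^2+\bigl(2\omega-(2\omega+s+1)w\bigr)\partial_w
 -\omega(\omega+s)
\]
is the hypergeometric operator with parameters $(\omega,\omega+s;2\omega)$.  By
the chain rule, for any smooth $\phi$,
\begin{equation}\label{eq:conjugation}
 \Lop\bigl[\tau^q(1+\tau)^\lambda\phi(w)\bigr]
 =4\tau^{q+2}(1+\tau)^\lambda(\mathsf H\phi)(w).
\end{equation}
This proves $\Lop\Phi=qP$.  The equation $\Mop P=0$ is the hypergeometric
equation for \eqref{eq:P1}.  Both functions are holomorphic at $\tau=1$, which
is the only singular point in the slit plane, so they extend to that plane.

\smallskip\noindent\emph{The origin.}
As $x\to\infty$,
\[
 \psi(x)=\e^{-x}\Bigl(1-s\sqrt{\frac\pi{2x}}+O(x^{-1})\Bigr),\qquad
 I_\lambda(x)=\frac{\e^x}{\sqrt{2\pi x}}\bigl(1+O(x^{-1})\bigr).
\]
Since $1-\sqrt w=\tau^2/2+O(\tau^4)$, the integral in \eqref{eq:Phi} equals
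\[
 \frac{\Gamma(s+1/2)}{\sqrt{2\pi}}\Bigl(\frac2{\tau^2}\Bigr)^{s+1/2}
 -\frac{\Gamma(s+1)}2\Bigl(\frac2{\tau^2}\Bigr)^s+o(\tau^{-2s})
 =C_s\tau^{-q}\bigl(1-\kappa_s\tau+o(\tau)\bigr).
\]
So $\Phi=1-\delta\tau+o(\tau)$, and in the same way $P\to1$.  The exponents at
$0$ are $0,q+2$ for $\Mop$ and $1,q$ for $\Lop$.  The Frobenius method now
gives \eqref{eq:at-zero} and the stated decomposition.  No term
$\tau\log\tau$ occurs, because $\Lop1=q(1+\lambda\tau)$.  For $s=1/2$ the
first possible logarithmic term is $\tau^2\log\tau$.

\smallskip\noindent\emph{Infinity.}
For $\tau>1$ and $v=\sqrt{\tau^2-1}$, analytic continuation gives
$v^\lambda g(w)=\int_0^\infty x^sJ_\lambda(vx)\psi(x)\dd x$.  After an
integration by parts this becomes
\[
 -\frac1v\int_0^\infty J_{\lambda+1}(vx)\,x^{s-1}
 \bigl((s-\lambda-1)\psi+\theta\psi\bigr)\dd x .
\]
Both $\psi$ and $\theta\psi$ are $O(\e^{-x/2})$ on $(0,\infty)$, and the
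Bessel function $J_{\lambda+1}$ is bounded and tends to $0$.  The expression is
therefore $o(1/v)$, and \eqref{eq:g} gives \eqref{eq:at-infinity}.
\end{proof}

It follows that $h$ and $h'$ decay exponentially at infinity, and that
\begin{equation}\label{eq:h-zero}
 h(0+)=1,\qquad h'(t)=h_1+O(t^\eta)\quad(t\downarrow0),\qquad
 h_1:=\frac{\lambda_*-\lambda}2 .
\end{equation}

\subsection{The integral representation}
Put $c_s:=m_s/\Gamma(-1-s)=2^sC_s\sin(\pi s)/\pi>0$.  For real $y\ge0$ define
\begin{equation}\label{eq:R-interp}
 \mathcal R(y):=m_sy^{1+s}-(1+s)m_sh_1y^s
 +c_s\int_0^\infty\e^{-yt}\,\frac{h(t)-1-h_1t}{t^{2+s}}\dd t .
\end{equation}
Because $\eta>s$, the integral converges absolutely, also at $y=0$.

\begin{theorem}[Laplace representation]\label{thm:representation}
For $0<s<1$, $\lambda\ge0$ and every integer $N\ge0$, we have
$R_N=\mathcal R(N)$.  In particular, $\mathcal R(0)=0$.
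\end{theorem}

\begin{proof}
\emph{The Green function.}
Let
\[
 K_t(x,y):=\frac{\sqrt{xy}}{2\sinh(t/2)}\exp\Bigl(-\frac{x+y}{2\tau}\Bigr)
 I_\lambda\Bigl(\frac{\sqrt{xy}}{\sinh(t/2)}\Bigr)
\]
be the Hille--Hardy kernel $\sum_k\e^{-(k+\omega)t}u_k(x)u_k(y)$, and set
$G_n:=\int_0^\infty\e^{-(n+\omega)t}K_t\dd t$.  The classical integral for a
product of Whittaker functions \cite[6.669]{GR} states that, for $0<x\le y$,
\[
 G_n(x,y)=\frac{\Gamma(n+\lambda+1)}{\Gamma(\lambda+1)}\,
 M_{-n-\omega,\lambda/2}(x)\,W_{-n-\omega,\lambda/2}(y).
\]
By Kummer's transformation and Rodrigues' formula, this is
\begin{equation}\label{eq:green}
\begin{aligned}
 G_n(x,y)&=x^\omega\e^{x/2}L_n(-x)\cdot y^{1-\omega}\e^{-y/2}v_n(y),\\
 v_n(y)&:=\frac{n!}{\Gamma(n+\lambda+1)}
 \int_0^\infty\frac{\xi^\lambda\e^{-\xi}L_n(\xi)}{\xi+y}\dd\xi .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Two Stieltjes transforms.}
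Write $\mathcal S\phi(x):=\int_0^\infty\frac x{x+y}\,\phi(y)\frac{\mathrm dy}y$.
This operator commutes with $\theta$.  If $\langle\phi\rangle_0=0$, then
\begin{equation}\label{eq:S-rules}
 \mathcal S(x\phi)=-x\,\mathcal S\phi,\qquad
 \langle\phi\rangle_s=-\frac{\sin\pi s}\pi\langle\mathcal S\phi\rangle_s .
\end{equation}
We claim that
\begin{equation}\label{eq:S-claims}
 \mathcal S(u_n^2)(x)=G_n(x,x),\qquad
 \mathcal S(\ell_n\Lambda_n)(x)=p_n\int_x^\infty G_n(x,y)\frac{\mathrm dy}y .
\end{equation}
The quotient $(L_n(y)-L_n(-x))/(x+y)$ is a polynomial in $y$ of degree less
than $n$.  Orthogonality and \eqref{eq:green} therefore give the first
identity.

For the second, write $\ell_n=\gamma_nx^\omega\e^{-x/2}L_n$, where
$\gamma_n^2=p_nn!/\Gamma(n+\lambda+1)$, and put
$\phi=x^\omega\e^{-x/2}\Lambda_n$.  By \eqref{eq:orth} we have
$\langle\phi\rangle_0=0$ and
$\mathcal S(\ell_n\Lambda_n)=\gamma_nL_n(-x)\,\mathcal S\phi$.  Applying
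$\mathcal S$ to $\theta\phi=(\omega-x/2)\phi-x^\omega\e^{-x/2}\ell_n$ gives
\[
 \theta\,\mathcal S\phi=\Bigl(\omega+\frac x2\Bigr)\mathcal S\phi
 -\frac{p_n}{\gamma_n}\,xv_n(x).
\]
Since $\mathcal S\phi$ is bounded, it equals
$(p_n/\gamma_n)x^\omega\e^{x/2}\int_x^\infty y^{-\omega}\e^{-y/2}v_n(y)\dd y$.
This proves \eqref{eq:S-claims}.

\smallskip\noindent\emph{The two-step differences.}
Put
\[
 T_1(t):=\int_0^\infty x^sK_t(x,x)\frac{\mathrm dx}x,\qquad
 T_2(t):=\iint_{x<y}x^sK_t(x,y)\frac{\mathrm dx\,\mathrm dy}{xy}.
\]
The substitutions $x=\tau r$ in $T_1$ and $(x,y)=(\tau r\e^{-v},\tau r\e^v)$
in $T_2$ give
\[
 2T_1-sT_2=\tau^s\sqrt w\int_0^\infty r^sI_\lambda(r\sqrt w)\psi(r)\dd r .
\]
By \eqref{eq:Phi} and \eqref{eq:h}, this can be rewritten as
\[
 \frac{\sin\pi s}\pi\,\e^{-\omega t}(2T_1-sT_2)
 =c_s(1-\e^{-2t})\,t^{-2-s}h(t).
\]
Apply the second formula in \eqref{eq:S-rules} to $u_n^2-u_0^2$ and to
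$\ell_n\Lambda_n/p_n-\ell_0\Lambda_0/p_0$.  Using \eqref{eq:two-step},
\eqref{eq:S-claims} and Tonelli's theorem, we find
\[
 R_{n+2}-R_n-R_2+R_0
 =c_s\int_0^\infty(1-\e^{-nt})(1-\e^{-2t})\,t^{-2-s}h(t)\dd t .
\]
The sequence $\mathcal R(n)$ satisfies the same identity, because for
$\sigma\in\{s,1+s\}$,
\[
 \int_0^\infty(1-\e^{-nt})(1-\e^{-2t})\,t^{-1-\sigma}\dd t
 =\Gamma(-\sigma)\bigl((n+2)^\sigma-n^\sigma-2^\sigma\bigr).
\]
Hence, on each parity class of integers $N\ge0$, we have
$R_N-\mathcal R(N)=bN+b'$ with constants $b,b'$.

\smallskip\noindent\emph{The constants.}
A direct computation gives
\begin{equation}\label{eq:T-linear}
 \mathcal T(bN+b')=4(1-s^2)bN+2(\lambda-1)b-4s^2b' .
\end{equation}
We show that $\mathcal T\mathcal R$ and $\mathcal TR$ both have the form
$cN^{1+s}+c'N^s+o(1)$.  The affine function \eqref{eq:T-linear} then has this
form as well.  It must therefore vanish, which forces $b=b'=0$.

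For $\mathcal T\mathcal R$, the integral in \eqref{eq:R-interp} is the Laplace
transform of an integrable function.  Its $k$th derivative is $o(y^{-k})$, so
it contributes $o(1)$.  The two powers contribute
$cN^{1+s}+c'N^s+O(N^{s-1})$.

For $\mathcal TR$ we use \eqref{eq:recurrence}.  With $\sigma=1+s$, the
connection formula
$L_n^{(\lambda)}=\sum_j(-1)^j\binom\sigma jL_{n-j}^{(\lambda+\sigma)}$ gives
\[
 \langle u_n^2\rangle_\sigma
 =\frac{\Gamma(n+\lambda+\sigma+1)}{\Gamma(n+\lambda+1)}
 \sum_{j=0}^n\binom\sigma j^2\prod_{i=0}^{j-1}\frac{n-i}{n-i+\lambda+\sigma}.
\]
The product, extended by $0$ for $j>n$, is
$1-(\lambda+\sigma)j/n+O(j^2/n^2)$ uniformly in $j\ge0$.  Also
$\sum_jj^2\binom\sigma j^2<\infty$.  Thus
$\langle u_n^2\rangle_\sigma=cn^{1+s}+c'n^s+O(n^{s-1})$, as required.
\end{proof}

The function $\mathcal A(y):=y^{-1-s}\mathcal R(y)$, $y>0$, therefore
interpolates $\alpha_{s,\lambda}$.  By \eqref{eq:R-interp},
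\begin{equation}\label{eq:asymptotic}
 \mathcal A(y)=m_s+\frac{(1+s)m_s}2\cdot\frac{\lambda-\lambda_*}y+o(y^{-1-s})
 \qquad(y\to\infty).
\end{equation}

\begin{corollary}[Derivative in the dimension]\label{cor:derivative}
Let $H(t):=-\int_t^\infty r^{-1-s}h'(r)\dd r$.  Then
\begin{equation}\label{eq:derivative}
 -\mathcal A'(y)=c_s\,y^{-1-s}\int_0^\infty\e^{-yt}H(t)\dd t,\qquad y>0.
\end{equation}
Moreover, $H(0+)=0$ if $\lambda=\lambda_*$, and $H(0+)=-\infty$ if
$\lambda<\lambda_*$.
\end{corollary}

\begin{proof}
Differentiating \eqref{eq:R-interp} and integrating by parts, we obtain
\[
 -y^{2+s}\mathcal A'(y)=-(1+s)m_sh_1y^s
 +c_s\int_0^\infty\e^{-yt}\,t^{-1-s}(h'(t)-h_1)\dd t .
\]
The same integration by parts turns $\mathcal R(0)=0$ into
\begin{equation}\label{eq:sum-rule}
 \int_0^\infty t^{-1-s}(h'(t)-h_1)\dd t=0.
\end{equation}
Subtract $c_s$ times \eqref{eq:sum-rule} and use
\begin{equation}\label{eq:power}
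 c_s\int_0^\infty(1-\e^{-yt})\,t^{-1-s}\dd t=(1+s)m_sy^s .
\end{equation}
This gives \eqref{eq:intro-derivative}, and Fubini's theorem gives
\eqref{eq:derivative}.  The values of $H(0+)$ follow from \eqref{eq:sum-rule}
and \eqref{eq:h-zero}.
\end{proof}

\section{Unimodality of the kernel}\label{sec:unimodal}

By Corollary~\ref{cor:derivative}, it remains to count the sign changes of
$h'$.  This section proves the following statement.

\begin{proposition}[Unimodality]\label{prop:unimodal}
If $0<s<1$ and $0\le\lambda\le\lambda_*$, there is $t_0\in[0,\infty)$ such
that $h'\ge0$ on $(0,t_0)$ and $h'\le0$ on $(t_0,\infty)$.
\end{proposition}

\subsection{Reduction to a contact problem}\label{sec:contact}
Integration by parts in the beta integral gives
\[
 2\kappa_s=1+\frac12\int_0^1(1-x^s)(1-x)^{-3/2}\dd x .
\]
So $\kappa_s$ is strictly increasing and strictly concave in $s$, with
$\kappa_0=1/2$ and $\kappa_1=1$.  Hence
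\begin{equation}\label{eq:lambda-star-bound}
 0<\lambda_*<\frac{1-s}2 .
\end{equation}

For fixed $t$, the value $h(t)$ is continuous in $(s,\lambda)$, and
quasi-concavity is preserved by pointwise limits.  We may therefore assume
throughout this section that
\[
 0<\lambda<\lambda_*,\qquad \lambda\ne s,\qquad s\ne\tfrac12 .
\]
Put $\varepsilon:=1-2\lambda$.  Since $\varepsilon-\delta=\lambda_*-\lambda$,
we have
\begin{equation}\label{eq:delta-epsilon}
 0<\delta<\varepsilon<1 .
\end{equation}

It suffices to show that $h''<0$ at every critical point of $h$.  Suppose,
to the contrary, that $h'(t_1)=0$ and $h''(t_1)\ge0$, and let $\tau_1,z_1$
correspond to $t_1$.  Logarithmic differentiation of \eqref{eq:h} gives
\begin{equation}\label{eq:log-derivative}
\begin{aligned}
 2\frac{h'(t)}{h(t)}&=\varepsilon-\beta(\tau)\tau+w\frac{\Phi'(\tau)}{\Phi(\tau)},\\
 \beta(\tau)&:=3-\frac{2+s}{\tau^2}\Bigl(\frac\tau{\artanh\tau}-w\Bigr).
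\end{aligned}
\end{equation}
Kaluza's theorem~\cite{Kaluza} says that the reciprocal of a power series with
positive log-convex coefficients has nonpositive coefficients after the
constant term.  Applied to $\sum_k\tau^{2k}/(2k+1)$, it shows that $\beta$ is
nondecreasing on $(0,1)$.  Define
\[
 B:=\beta(\tau_1)\ge\beta(0+)=\frac{5-2s}3>1,\qquad
 A:=\frac{B-\varepsilon}2>0,
\]
and introduce the comparison function
\[
 \Psi(\tau):=(1+\tau)^{-\varepsilon}w^{-A}=\e^{-\varepsilon t/2}\cosh^B(t/2).
\]
Then $w\Psi'/\Psi=B\tau-\varepsilon$, and \eqref{eq:log-derivative} becomes
\[
 w\,\partial_\tau\log(\Phi/\Psi)=2h'/h+(\beta(\tau)-B)\tau .
\]
The right-hand side vanishes at $\tau_1$ and has a nonnegative derivative
there.  With $\varrho:=\Phi(\tau_1)/\Psi(\tau_1)>0$ and
$U:=\Phi-\varrho\Psi$, we obtain
\begin{equation}\label{eq:contact}
 U(\tau_1)=U'(\tau_1)=0\le U''(\tau_1).
\end{equation}
We shall show that \eqref{eq:contact} is impossible.

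\subsection{Wronskians}
Put $\Omega(\tau):=|\tau|^{-q}|1-\tau|^{1+\lambda}|1+\tau|^{1-\lambda}$.  If
$V>0$ solves $\Lop V=0$ on a real interval, then for every smooth $\phi$ the
Wronskian $W[\phi,V]:=\Omega V^2(\phi/V)'$ satisfies
\begin{equation}\label{eq:wronskian}
 W[\phi,V]'=\frac{\Omega V}{\tau^2w}\,\Lop\phi .
\end{equation}
The same identity holds for $\Mop$ with $\Omega/|\tau|$ in place of $\Omega$.
By \eqref{eq:conjugation}, the following functions are positive solutions of
$\Lop V=0$:
\begin{align*}
 V_1&:=\tau^q(1+\tau)^\lambda\,\F(\omega,\omega+s;2\omega;w),&&0<\tau\le1,\\
 V_0&:=|\tau|^q(1+\tau)^\lambda\,\F(\omega,\omega+s;1+s;\tau^2),&&0<|\tau|<1,\\
 V_\infty&:=(1+1/\tau)^\lambda\,\F(\omega,\omega+s;1+s;\tau^{-2}),&&|\tau|>1.
\end{align*}
The behavior of $\F$ at argument $1$ shows that $V_1/\tau$ has a finite
positive limit as $\tau\downarrow0$.  The same holds for $V_\infty$ as
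$\tau\uparrow-1$.

\subsection{Shapes below the moment order}
In this subsection $\lambda<s$.  We first find the sign of the leading
nonanalytic coefficient of $\Phi$ at the origin, and then carry that sign along
the negative axis.

\begin{lemma}[The nonanalytic coefficient]\label{lem:k}
We have $(1-2s)\Phi_1(0)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is smooth on $(0,1]$, $\Lop\phi\le0$, and $\phi=o(\tau)$
at $0$.  Then $W[\phi,V_1]$ is nonincreasing and vanishes at $\tau=1$.  So
$\phi/V_1$ is nondecreasing from the value $0$, and $\phi\ge0$.  The same
argument with $P$ in place of $V_1$ shows that $\Mop\phi\le0$ and
$\phi(0+)=0$ imply $\phi\ge0$.

Put $b:=s(1+s-2\lambda^2)/(2q)$.  Since $\lambda<1/2$, we have on $(0,1)$
\begin{align*}
 \Mop(1+\lambda\tau)&=-2qb\tau^2+\lambda s(1-s)\tau^3\le0,\\
 \Mop(1+\lambda\tau-b\tau^2)&=\lambda(1-s)(s+2b)\tau^3+b(1-s)(2-s)\tau^4\ge0.
\end{align*}
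Therefore $1+\lambda\tau-b\tau^2\le P\le1+\lambda\tau$, and the lower bound
agrees with $P$ up to $O(\tau^3)$.  We also need
\begin{gather*}
 \Lop1=q(1+\lambda\tau),\qquad \Lop\tau=(2s-1)\tau^2(\lambda+\tau),\\
 \Lop\tau^2=(1-2s)\tau^2-\lambda(3-2s)\tau^3-4(1-s)\tau^4 .
\end{gather*}

If $s<1/2$, take $\phi=\Phi-1+\delta\tau$.  Then $\Lop\phi\le0$, so
$\phi\ge0$.  As $\phi=\Phi_1(0)\tau^q+O(\tau^2)$ and $q<2$, we get
$\Phi_1(0)\ge0$.

If $s>1/2$, put $b':=qb/(2s-1)-\delta\lambda$.  This is positive, because
$qb>1/4\ge\delta\lambda$.  For $\phi=1-\delta\tau+b'\tau^2-\Phi$ we find
\begin{multline*}
 \Lop\phi=q(1+\lambda\tau-b\tau^2-P)-\delta(2s-1)\tau^3\\
 -b'\bigl(\lambda(3-2s)\tau^3+4(1-s)\tau^4\bigr)\le0,
\end{multline*}
so $\phi\ge0$.  Since $\Lop\phi=O(\tau^3)$, the function $\phi$ has no
$\tau^2$ term.  Thus $\phi=-\Phi_1(0)\tau^q+O(\tau^3)$ with $q<3$, and
$\Phi_1(0)\le0$.
\end{proof}

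\begin{lemma}[Pick property]\label{lem:pick}
We have $\Imag\Phi(\tau)\le0$ whenever $\Imag\tau>0$.  Consequently,
$\partial_z^3\Phi\ge0$ for $0<z<1$.
\end{lemma}

\begin{proof}
\emph{Boundary values.}
At $\tau=-1$, both $\Lop$ and $\Mop$ have exponents $0$ and
$\lambda\in(0,1)$.  Hence $\Phi$ is there a holomorphic function plus
$(1+\tau)^\lambda$ times another one.  At infinity, the homogeneous solutions
of $\Lop$ behave like $1$ and $\tau^{2s}$, and $\tau^{-s-1}P$ is a power
series in $1/\tau$ by \eqref{eq:P1}.  The solution of order $\tau^{2s}$ is
excluded by \eqref{eq:at-infinity}, so
\begin{equation}\label{eq:Phi-infinity}
 \Phi=c_0V_\infty+\tau^{s-1}\Phi_\infty(1/\tau)
\end{equation}
with $c_0$ real and $\Phi_\infty$ a convergent real power series.

It follows that $\Phi$ is bounded in the upper half-plane and continuous up to
the real axis.  By the maximum principle it is enough to prove that
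$Y(\tau):=\Imag\Phi(\tau+\unit0)$ is nonpositive for $\tau<0$.  Away from
$-1$, this function satisfies $\Lop Y=q\Imag P(\tau+\unit0)$.

\smallskip\noindent\emph{The interval $(-1,0)$.}
Here $\tau+\unit0$ corresponds to $z-\unit0$ with $z>1$.  The jump formula
\cite[15.2.3]{DLMF}, applied to \eqref{eq:P2}, gives
\[
 \Imag P\doteq-\frac{(1+\tau)^{s+1}(z-1)^{2s+3}}{\Gamma(-s-1)\Gamma(\lambda-s-1)}\,
 \F(\lambda+s+2,s+2;2s+4;1-z).
\]
Both gamma arguments lie in $(-2,-1)$, and the last factor is positive by
Euler's integral.  Thus $\Imag P<0$.

Near $0$ we have $Y=-\sin(2\pi s)|\tau|^q\Phi_1(\tau)$, so $W[Y,V_0]$ tends to
$0$ as $\tau\uparrow0$.  By \eqref{eq:wronskian} it is decreasing, hence
positive on $(-1,0)$.  So $Y/V_0$ increases to the limit
$-\sin(2\pi s)\Phi_1(0)$, which is nonpositive by Lemma~\ref{lem:k}.
Therefore $Y\le0$ on $[-1,0]$.

\smallskip\noindent\emph{The interval $(-\infty,-1)$.}
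Let $F(\xi):=\F(-s-1,s+2;1+\lambda;\xi)$.  By \eqref{eq:P1},
\[
 \Imag P\doteq-|\tau|^{s+1}F(\xi),\qquad \xi=\frac{\tau-1}{2\tau},
\]
and $\xi$ increases from $1/2$ to $1$ on this interval.  The Taylor
coefficients of $F$ of degree at least two are positive, so $F$ is convex on
$(0,1)$.  Bailey's sum \cite[15.4.30]{DLMF} gives
\[
 F(1/2)=\frac{2^{-\lambda}\sqrt\pi\,\Gamma(1+\lambda)}
 {\Gamma(\frac{\lambda-s}2)\Gamma(\frac{\lambda+s+3}2)}<0 .
\]
Thus $F(\xi)$ starts negative and changes sign at most once.  Since $w<0$,
the derivative $W[Y,V_\infty]'$ has the sign of $F(\xi)$.  Moreover,
\eqref{eq:Phi-infinity} gives $W[Y,V_\infty]=O(|\tau|^{-1-s})$ at $-\infty$.
So this Wronskian also starts negative and changes sign at most once.

Consequently $Y/V_\infty$ first decreases and then possibly increases.  Its
limit at $-\infty$ is $0$, and its limit at $-1$ is nonpositive because
$Y(-1)\le0$.  Hence $Y\le0$ on this interval too.

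\smallskip\noindent\emph{The third derivative.}
The map $z\mapsto\tau$ exchanges the two half-planes.  As a function of $z$,
$\Phi$ is therefore a Pick function which is real and analytic on $(-1,1)$.
Its Nevanlinna representation \cite[Chapter~6]{SSV} gives
$\partial_z^3\Phi=6\int(x-z)^{-4}\,\nu(\mathrm dx)$, with $\nu$ a positive
measure carried by $|x|\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unimodal} for $\lambda<s$]
We first check that $\partial_z^3\Psi\le0$.  Let
$\zeta:=\partial_t\log\Psi=(B\tau-\varepsilon)/2$.  Since
$z^3\partial_z^3=-\partial_t(\partial_t+1)(\partial_t+2)$,
\[
 -\frac{z^3\partial_z^3\Psi}\Psi
 =\zeta(\zeta+1)(\zeta+2)+\frac{Bw}4(3\zeta+3-\tau).
\]
This is positive if $\zeta\ge0$.  If $\zeta=-x<0$, then $B>1>\varepsilon$
gives $\tau\le1-2x$.  Hence $Bw/4\ge x(1-x)$ and $3\zeta+3-\tau\ge2-x$, and
the expression is again nonnegative.

Now regard $U=\Phi-\varrho\Psi$ as a function of $z$.  By
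Lemma~\ref{lem:pick}, $\partial_z^3U\ge0$.  Together with \eqref{eq:contact},
this makes $U$ convex and nondecreasing on $[z_1,1]$, with value $0$ at $z_1$.
It cannot vanish identically there, because it is analytic and only $\Psi$ is
unbounded as $\tau\uparrow1$.  At $z=1$ we therefore have
\[
 \partial_zU\ge\frac U{1-z_1}>U>0 .
\]
On the other hand, $z=1$ corresponds to $\tau=0$, where
$\mathrm d\tau/\mathrm dz=-1/2$.  There \eqref{eq:at-zero} and
\eqref{eq:delta-epsilon} give
\[
 U=1-\varrho,\qquad
 \partial_zU=\frac{\delta-\varrho\varepsilon}2<\frac\varepsilon2(1-\varrho)<U .
\]
This contradiction excludes \eqref{eq:contact}.
\end{proof}

\subsection{Shapes above the moment order}
Now let $\lambda>s$.  By \eqref{eq:lambda-star-bound}, this forces $s<1/3$, and
hence $B\ge13/9$.  In this range $\Psi$ itself is a subsolution.

\begin{lemma}[Subsolution]\label{lem:subsolution}
If $0<s<\lambda<(1-s)/2$, $B\ge13/9$ and $A=(B-\varepsilon)/2\le1$, then
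$\Lop\Psi>qP$ on $(0,1)$.
\end{lemma}

The proof is an elementary computation and is given in
Appendix~\ref{app:subsolution}.

\begin{proof}[Proof of Proposition~\ref{prop:unimodal} for $\lambda>s$]
We first verify that $A\le1$.  The function $g$ in \eqref{eq:g} is increasing,
so $\tau\Phi'/\Phi\le q+\lambda/2<2$.  At $\tau_1$ this gives
$\tau_1(B\tau_1-\varepsilon)<2(1-\tau_1^2)$.  If $A>1$, then
$B>2+\varepsilon$, and so
\[
 4\tau_1^2<2+\varepsilon\tau_1(1-\tau_1)\le\frac94 .
\]
Thus $\tau_1<3/4$.  But $\artanh(3/4)=\frac12\log7<1$ gives
$B\le\beta(3/4)<3-10/9<2$, a contradiction.  Hence
Lemma~\ref{lem:subsolution} applies.

By \eqref{eq:contact}, $\Lop U\ge0$ at $\tau_1$.  At that point
$qP\ge\varrho\Lop\Psi>\varrho qP$, and therefore $\varrho<1$.

Consider $\phi:=\Phi-\Psi$.  We have $\Lop\phi<0$ on $(0,1)$, and
\eqref{eq:at-zero} gives
\[
 W[\phi,V_0](0+)=-2s(\varepsilon-\delta)<0 .
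\]
By \eqref{eq:wronskian}, $W[\phi,V_0](\tau_1)<0$.  However, $\phi$ and
$(1-1/\varrho)\Phi$ agree to first order at $\tau_1$, so
\[
 W[\phi,V_0](\tau_1)=(1-1/\varrho)\,W[\Phi,V_0](\tau_1).
\]
The quotient $\Phi/V_0\doteq g(w)/\F(\omega,\omega+s;1+s;\tau^2)$ has a
negative derivative in $\tau$.  Both factors on the right are thus negative,
and their product is positive.  This contradiction excludes
\eqref{eq:contact}.
\end{proof}

\section{From the kernel to the transition}\label{sec:transition}

We use two standard facts \cite[Chapter~1]{SSV}.  Products and positive
mixtures of completely monotone functions are completely monotone.  By
Bernstein's theorem, a nonzero completely monotone function that vanishes at
infinity is the Laplace transform of a nonzero positive measure on
$(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
In \eqref{eq:Phi} and \eqref{eq:h}, the shape enters $h$ only through the
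factor $\e^{-\lambda t/2}I_\lambda(x\sqrt w)$.  This factor is strictly
decreasing in $\lambda\ge0$ \cite[\S10.37]{DLMF}.  Since $\psi>0$, we have
$h_{\lambda'}>h_\lambda$, where the subscript indicates the shape.

Subtract \eqref{eq:R-interp} at the two shapes, and use $\mathcal R(0)=0$ and
\eqref{eq:power}.  The result is
\[
 \mathcal A_\lambda(y)-\mathcal A_{\lambda'}(y)
 =c_s\,y^{-s}\int_0^\infty\frac{1-\e^{-yt}}y\cdot
 \frac{h_{\lambda'}(t)-h_\lambda(t)}{t^{2+s}}\dd t .
\]
The right-hand side is positive and completely monotone.  It tends to $0$ by
\eqref{eq:asymptotic}, and Bernstein's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (c) implies (b).  If (b) holds, the sequence stays above its limit
$m_s$, and \eqref{eq:asymptotic} gives (a).

To prove that (a) implies (c), take first $\lambda=\lambda_*$.  Since
$H'=t^{-1-s}h'$, Proposition~\ref{prop:unimodal} shows that $H$ is first
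nondecreasing and then nonincreasing.  It vanishes at $0$ by
Corollary~\ref{cor:derivative}, and it vanishes at infinity.  Hence $H\ge0$,
and $H\not\equiv0$ because $h$ is not constant.  By \eqref{eq:derivative},
$-\mathcal A'$ is positive and completely monotone.  The same is then true of
$\mathcal A-m_s$, which proves (c) at $\lambda_*$.  For $\lambda>\lambda_*$,
add the measure given by Theorem~\ref{thm:shape} with $\lambda'=\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Now $H(0+)=-\infty$, while $H$ is still unimodal and vanishes at infinity.
So there is $T>0$ with $(t-T)H(t)\ge0$ for all $t>0$.  The function
\[
 y\longmapsto\int_0^\infty\e^{-y(t-T)}H(t)\dd t
\]
has a strictly negative derivative.  By \eqref{eq:derivative}, $\mathcal A'$
has at most one zero, where it passes from negative to positive.  By
\eqref{eq:asymptotic}, $\mathcal A$ approaches $m_s$ from below.  Hence there
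is $y_0\in[0,\infty)$ such that $\mathcal A$ is strictly decreasing on
$(0,y_0)$ and strictly increasing on $(y_0,\infty)$.

Let $N_0$ be the least $N\ge1$ with $\Delta_{N,s}(\lambda)\le0$.  Then
$N_0+1>y_0$, and the stated chain of inequalities follows.  For $\lambda=0$,
Appendix~\ref{app:square} shows that $\alpha_{s,0}(1)<\alpha_{s,0}(2)$.  Thus
$N_0=1$, and every step is strict.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crossings}]
The functions $\Delta_{N,s}(\lambda)$ and $\alpha_{s,\lambda}(N)-m_s$ are
continuous in $\lambda$, and strictly increasing by Theorem~\ref{thm:shape}.
They are negative at $0$ by Theorem~\ref{thm:below} and positive at
$\lambda_*$ by Theorem~\ref{thm:main}.  Each has therefore exactly one zero,
which lies in $(0,\lambda_*)$.

At $\lambda=\ldec N$, Theorem~\ref{thm:below} holds with $N_0=N$.  So
$\Delta_{N+1,s}(\lambda)<0$ and $\alpha_{s,\lambda}(N)<m_s$, which means
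$\ldec N<\ldec{N+1}$ and $\ldec N<\llev N$.  At $\lambda=\llev N$ we must have
$N<N_0$.  So $\alpha_{s,\lambda}(N+1)<m_s$, which means $\llev N<\llev{N+1}$.

For any fixed $\lambda<\lambda_*$ we have $\Delta_{N,s}(\lambda)<0$ for large
$N$.  Hence $\ldec N\to\lambda_*$, and then also $\llev N\to\lambda_*$.  The
last two assertions follow because $\Delta_{N,s}(\lambda)$ has the sign of
$\lambda-\ldec N$.
\end{proof}

\section{Conclusion}

For $0<s<1$ and $\lambda\ge0$, the direction of every dimension step is now
determined by one increasing sequence of thresholds.  The normalized moment
increases for $\lambda<\ldec1$, turns exactly once for
$\ldec1<\lambda<\lambda_*(s)$, and is completely monotone for
$\lambda\ge\lambda_*(s)$.  In particular, the shape at which the $1/N$
correction vanishes is the exact threshold for decrease in all dimensions.

The explicit square increment and the second-order expansions of
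\cite{HutnikII} are quantitative statements at $s=1/2$ which the present
results complement.  We have not treated orders $s>1$.  There $\lambda_*(s)$
is negative, which suggests that the moments decrease at every shape
$\lambda\ge0$, but our argument does not prove this.

\appendix
\section{Two elementary checks}\label{app:checks}

\subsection{The subsolution inequality}\label{app:subsolution}

\begin{proof}[Proof of Lemma~\ref{lem:subsolution}]
Put $\mu:=1-\lambda$, $\gamma:=(\lambda-s)/2$ and $v:=B\tau$.  From
$w\Psi'/\Psi=B\tau-\varepsilon$ one computes
\[
 \frac{\Lop\Psi}\Psi=q(1+\mu\tau)
 +\tau^2\Bigl(\frac{(\varepsilon-v)(1-v)}w-2sB\Bigr).
\]
Since $0<\lambda-s<1$, the hypergeometric factor in \eqref{eq:P3} is concave
in $w$.  By Gauss's sum, its logarithmic derivative at $w=1$ is
$-\gamma(1-2\gamma)/q$.  Bounding it by its tangent there and using $P(0+)=1$,
we get $qP\le(1+\tau)^\lambda(q+\gamma\tau^2)$.  As $0<\mu,A\le1$, Bernoulli's
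inequality gives
\[
 \frac{qP}\Psi\le(q+\gamma\tau^2)(1+\tau)^\mu w^A
 \le(1+\mu\tau)\bigl(q-(qA-\gamma)\tau^2\bigr).
\]
It is therefore enough to prove that
\[
 Q:=(qA-\gamma)(1+\mu\tau)-2sB+\frac{(\varepsilon-v)(1-v)}w>0 .
\]

We have $1/w=1+v^2/(B^2-v^2)$.  The product $(\varepsilon-v)(1-v)$ is negative
only for $\varepsilon<v<1$.  In that range $v-\varepsilon\le2\lambda v$, so
\[
 \frac{(v-\varepsilon)(1-v)v^2}{B^2-v^2}
 \le\frac{2\lambda v^3(1-v)}{B^2-1}
 \le2\lambda\cdot\frac{27}{256}\cdot\frac{81}{88}<\frac\lambda5 .
\]
Also $(\varepsilon-v)(1-v)=\varepsilon-2\mu v+v^2$.  With
$\chi:=1-(qA-\gamma)/(2B)$, it follows that
\begin{align*}
 Q&\ge\Bigl(\frac12-s\Bigr)(B+\varepsilon)-\gamma-\frac\lambda5+v^2-2\mu\chi v\\
 &\ge\Bigl(\frac12-s\Bigr)(B+\varepsilon)-\gamma-\frac\lambda5-\mu^2\chi^2 .
\end{align*}
Next, $0<q\varepsilon+2\gamma\le1-4s^2$ and $B\ge13/9$ give
\[
 0<\chi=\frac34-\frac s2+\frac{q\varepsilon+2\gamma}{4B}
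 \le\frac{12}{13}-\frac s2-\frac{9s^2}{13}\le1-\frac{9s}{10}.
\]
The last step is $9s^2-\frac{26}5s+1\ge0$, which holds because the
discriminant is negative.  Since $s<1/3$, we obtain $\chi^2\le1-3s/2$.  Hence
\begin{align*}
 Q&\ge\Bigl(\frac12-s\Bigr)\Bigl(\frac{22}9-2\lambda\Bigr)
 -\frac{\lambda-s}2-\frac\lambda5-(1-\lambda)^2\Bigl(1-\frac{3s}2\Bigr)\\
 &=\frac29+\frac{3\lambda}{10}-\lambda^2-\frac{4s}9
 -s\Bigl(\lambda-\frac{3\lambda^2}2\Bigr)
 \ge\frac29+\frac{3\lambda}{10}-\lambda^2-\frac{11s}{18}.
\end{align*}
The final expression is concave in $(s,\lambda)$.  The parameters lie in the
triangle with vertices $(0,0)$, $(0,\frac12)$ and $(\frac13,\frac13)$, where it
takes the values $\frac29$, $\frac{11}{90}$ and $\frac1{135}$.  Thus $Q>0$.
\end{proof}

\subsection{The first step at square shape}\label{app:square}
We show that $\alpha_{s,0}(1)<\alpha_{s,0}(2)$ for $0<s<1$.  For $N=2$ and
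$\lambda=0$, the trace $Z=x_1+x_2$ has the $\chi^2_4$ law.  A uniformly chosen
eigenvalue equals $ZX_2$, where $X_2$ is independent of $Z$.  For $N=1$ the
eigenvalue has the law of $ZX_1/2$, where $X_1/2$ is an independent
$\operatorname{Beta}(\frac12,\frac32)$ variable.  Thus
$\alpha_{s,0}(N)=\E(Z/2)^s\,\E X_N^s$ for $N=1,2$, and the two densities are
\[
 f_1(x)=\frac1\pi\sqrt{\frac{2-x}x}\quad(0<x<2),\qquad
 f_2(x)=\frac{|1-2x|}{2\sqrt{x(1-x)}}\quad(0<x<1).
\]
Both variables have mean $1/2$.  Both also satisfy
$\E\log X_N=-1-\log2$.  For $X_1$ this is the logarithmic moment of the beta
law.  For $X_2$ it follows from the symmetry $x\mapsto1-x$ and the fact that
$2\sqrt{X_2(1-X_2)}$ is uniform on $(0,1)$.  So $f_2-f_1$ is orthogonal to
$1$, $x$ and $\log x$.

The difference $f_2-f_1$ is positive near $0$, negative at $1/2$, positive
just below $1$, and negative on $(1,2)$.  On $(0,1)$ the equation $f_1=f_2$
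reduces to a quadratic.  Hence there are exactly three sign changes, the last
one at $x=1$.

Choose $\phi(x)=x^s-b_0-b_1x-b_2\log x$ vanishing at these three points.  This
is possible because $\{1,x,\log x\}$ is a Chebyshev system.  The function
$x\phi'$ is strictly concave, and by Rolle's theorem it has a zero in each of
the two gaps.  Its signs are therefore $-,+,-$.  Consequently $\phi$ has the
signs $+,-,+,-$, on the same intervals as $f_2-f_1$.  We conclude that
\[
 \E X_2^s-\E X_1^s=\int_0^2\phi\,(f_2-f_1)\dd x>0 .
\]

\end{document}
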